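\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\calR}{\mathcal R}
\newcommand{\calE}{\mathcal E}
\newcommand{\calA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{A sharp criterion for exponential convergence to the final size\\ of an epidemic in a heterogeneous population}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the SEIR model for a population structured by a trait. Almeida, Bliman, Nadin, Perthame and Vauchelet proved that it converges exponentially to its final state when the contact matrix is bounded, and both this matrix and the initial susceptible density are bounded away from zero. We treat all nonnegative contact matrices with a finite reproduction number, without irreducibility, symmetry or compactness. Our main result is that convergence is exponential, for all initial data and after every reduction of the contacts, if and only if outbreaks confined to small groups die out at a uniform geometric rate. This condition holds for every square integrable contact matrix, and the exponent $2$ is optimal. Under the same condition we determine when the final size equation has a unique solution. We also find the exact rate of convergence when the next-generation operator is compact, and an optimal explicit rate in terms of the initial force of infection. Exponential convergence and the uniqueness criterion extend to the model with diffusion, for every bounded contact matrix.
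\end{abstract}

\section{Introduction}

In a heterogeneous population, the last phase of an outbreak may be governed by a very small part of the hosts. We ask here which contact structures allow such groups to slow down the end of the epidemic, and how fast it ends otherwise.

The hosts are described by a trait $x$ in an open set $\Omega\subset\RR^d$, and the system is the one of Ref.~\cite{ABNPV}:
\begin{subequations}\label{seir}
\begin{align}
\partial_tS(t,x)&=-S(t,x)\int_\Omega\beta(x,y)I(t,y)\,dy,\\
\partial_tE(t,x)&=S(t,x)\int_\Omega\beta(x,y)I(t,y)\,dy-\alpha(x)E(t,x),\\
\partial_tI(t,x)&=\alpha(x)E(t,x)-\gamma(x)I(t,x),\label{seirI}\\
\partial_tR(t,x)&=\gamma(x)I(t,x),
\end{align}
\end{subequations}
with initial data $S_0,E_0,I_0,R_0$. The unknowns are the densities of susceptible, exposed, infected and removed hosts. The kernel $\beta$ is the \emph{contact matrix}, and $\alpha,\gamma$ are the incubation and recovery rates. When the coefficients are constant, the total susceptible fraction tends to a limit $S_\infty<\gamma/\beta$, and the infection decays like $e^{-\lambda t}$, where $\lambda$ is the smaller root of $(\alpha-\lambda)(\gamma-\lambda)=\alpha\beta S_\infty$.

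The equation for the final size goes back to Ref.~\cite{KM}. For structured populations, the construction of the final state by monotone iteration is due to Refs.~\cite{Thieme77,Diekmann78}, and the next-generation operator to Ref.~\cite{DHM}. The closest result to ours is Theorem~2.1 of Ref.~\cite{ABNPV}. It assumes that $\beta$ is bounded, square integrable and positive, and that $S_0>0$. It shows that $S_\infty$ is the only solution of the final size equation below $S_0$, and that the convergence is exponential if moreover
\begin{equation}\label{lower}
\essinf_{\Omega\times\Omega}\beta>0,\qquad \essinf_\Omega S_0>0 .
\end{equation}
These assumptions exclude trait spaces of infinite measure, contacts of finite range and gamma distributed susceptibility.

Later work has concentrated on the final state itself. Refs.~\cite{BCDI,Thieme24,DIT} prove threshold theorems for general infection-age models, and Refs.~\cite{BCDI,Thieme24} show, under positivity assumptions, that the final state has a reproduction number smaller than one. The counterpart of this fact for random graphs is Theorem~6.7 of Ref.~\cite{BJR}, on symmetric square integrable kernels; that paper also shows that it can fail for more general kernels. Equilibria of SIS models with reducible kernels are classified in Ref.~\cite{DLZ}. Nonuniqueness of fixed points in spite of irreducibility is known for branching processes with infinitely many types \cite{BZ,BH}. We are not aware of an earlier necessary and sufficient condition for exponential convergence.

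Our aim is to give such a condition. It is nonlinear, and neither direction of the proof uses spectral theory. Sufficiency rests on the construction of a small set of traits that contains all the slow behaviour, and on a convexity argument. Necessity uses the Poisson branching process associated with a kernel, as in Ref.~\cite{BJR}.

The results are stated in Section~\ref{sec:main}. They are proved in Section~\ref{sec:gen} for system \eqref{seir}, and in Section~\ref{sec:diff} for its variant with diffusion. Section~\ref{sec:ex} contains examples.

\section{Assumptions and main results}\label{sec:main}

\paragraph{Exponential convergence without diffusion.}
Fix a population density $N>0$ with $\int_\Omega N\,dx=1$, and let $d\mu=N\,dx$. We write $L^p=L^p(\mu)$, with norm $\|\cdot\|_p$. Acting on fractions of the population, the next-generation operator is
\[
Tv(x)=\int_\Omega\frac{\beta(x,y)}{\gamma(y)}\,v(y)\,d\mu(y).
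\]
Throughout, the coefficients are measurable and, for some constant $A\ge2$,
\begin{equation}\label{hyp}
0<\underline\alpha\le\alpha\le\overline\alpha,\qquad
0<\underline\gamma\le\gamma\le\overline\gamma,\qquad
\beta\ge0,\qquad \|T^n1\|_1\le A^n\quad(n\ge1).
\end{equation}
The last condition says that the generations of the linearized epidemic grow at most geometrically. It holds if $T$ is bounded on some $L^p$. The initial data satisfy
\begin{equation}\label{init}
S_0,E_0,I_0,R_0\ge0,\qquad S_0+E_0+I_0+R_0=N,\qquad E_0+I_0\not\equiv0,
\end{equation}
and we set $s_0=S_0/N$, $i_0=I_0/N$, $j_0=(E_0+I_0)/N$.

We check in Section~\ref{sec:limit} that \eqref{seir} has a unique nonnegative solution, and that it tends to $(S_\infty,0,0,R_\infty)$. The limit $S_\infty$ is the largest solution of the \emph{final size equation}
\begin{equation}\label{fs}
S(x)=S_0(x)\exp\Big(-\int_\Omega\frac{\beta(x,y)}{\gamma(y)}\,(S_0+E_0+I_0-S)(y)\,dy\Big),\qquad 0\le S\le S_0 .
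\end{equation}
The $L^1(dx)$ distance of the solution to its limit is $2\calE(t)$, where
\[
\calE(t)=\int_\Omega(S-S_\infty+E+I)(t,x)\,dx=\int_\Omega(R_\infty-R)(t,x)\,dx .
\]
The convergence is called \emph{exponential} if $\calE(t)=O(e^{-\lambda t})$ for some $\lambda>0$.

Let $\varphi(s)=1-e^{-s}$ and $\Phi(v)=\varphi(Tv)$. For a measurable set $D\subset\Omega$, define
\[
v_0^D=\one_D,\qquad v^D_{n+1}=\one_D\,\Phi(v_n^D).
\]
This is the infected fraction in generation $n$ of an outbreak confined to $D$, when all of $D$ is infected initially and recovery gives no immunity.

\begin{definition}
The contact matrix satisfies the \emph{small group condition} if there are $\delta>0$, $C>0$ and $\theta\in(0,1)$ such that
\begin{equation}\tag{SG}\label{SG}
\|v_n^D\|_1\le C\theta^n\qquad\text{for all $n\ge0$ and all $D$ with $\mu(D)\le\delta$.}
\end{equation}
\end{definition}

Our main result is the following.

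\begin{theorem}\label{th:main}
Under \eqref{hyp}, the following statements are equivalent.
\begin{itemize}
\item[(i)] Condition \eqref{SG} holds.
\item[(ii)] For every contact matrix $\beta'$ with $0\le\beta'\le\beta$ and all data satisfying \eqref{init}, the solution of \eqref{seir} with contact matrix $\beta'$ converges exponentially.
\end{itemize}
If \eqref{SG} fails, there are a symmetric function $0<\chi\le1$ and data with $S_0>0$, $E_0>0$ such that $\limsup_{t\to\infty}t^{-1}\ln\calE(t)=0$ for the contact matrix $\chi\beta$.
\end{theorem}

To check \eqref{SG}, let $T_M$ be the operator obtained from $T$ by replacing $\beta$ with $\min(\beta,M)$, and let $r(\cdot)$ denote the spectral radius on $L^2$. The reproduction number of a susceptible density $0\le S\le N$ is
\[
\calR(S)=\sup_M\, r\big((S/N)\,T_M\big).
\]

\begin{proposition}\label{prop:crit}
Assume \eqref{hyp}.
\begin{itemize}
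\item[(a)] If $T$ is bounded on some $L^p$, $1\le p<\infty$, with essential spectral radius smaller than $1$, then \eqref{SG} holds. In particular it holds if $\beta\in L^2(\mu\otimes\mu)$, hence for every bounded $\beta$.
\item[(b)] If $\beta$ is symmetric, then \eqref{SG} holds if and only if $\lim_{\delta\to0}\sup_{\mu(D)\le\delta}\calR(N\one_D)<1$.
\item[(c)] If $T$ is compact on $L^2$, then $T_M\to T$ in norm, and $\calR(S)=r((S/N)T)$.
\end{itemize}
\end{proposition}

The proof is given in the Appendix. Thus exponential convergence requires neither \eqref{lower}, nor positivity, nor boundedness of $\beta$. Section~\ref{sec:hardy} shows that $L^2(\mu\otimes\mu)$ cannot be replaced by $L^p(\mu\otimes\mu)$ for any $p<2$.

\paragraph{The rate of convergence.}
Let
\[
U=\{R_\infty>R_0\},\qquad W=\{R_\infty>R_0+I_0\}\subset U .
\]
These are the sets of traits that pass through the compartments $I$ and $E$, respectively. Set $s_\infty=S_\infty/N$ and $\lambda_e=\min(\essinf_W\alpha,\essinf_U\gamma)$. For $0\le\lambda<\lambda_e$, define
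\[
m_\lambda=\frac{\alpha\gamma}{(\alpha-\lambda)(\gamma-\lambda)}\ \text{ on }W,\qquad m_\lambda=0\ \text{ off }W,\qquad L_\lambda v=s_\infty T(m_\lambda v).
\]
Finally, let $\lambda^*=\sup\{\lambda\in[0,\lambda_e):r(L_\lambda)<1\}$, with $\sup\emptyset=0$.

\begin{theorem}\label{th:rate}
Assume \eqref{hyp}, \eqref{init}, and that $T$ is compact on $L^2$. Then $\lambda^*>0$ and
\[
\lim_{t\to\infty}\frac1t\ln\calE(t)=\lim_{t\to\infty}\frac1t\ln\int_\Omega(E+I)(t,x)\,dx=-\lambda^* .
\]
If $\beta$ is bounded, then $S-S_\infty+E+I\le C_\lambda Ne^{-\lambda t}$ a.e., for every $\lambda<\lambda^*$. If in addition $\beta>0$, $S_0>0$ and $\lambda^*<\lambda_e$, then $e^{\lambda^*t}\calE(t)$ has a finite positive limit.
\end{theorem}

When the initial infectives reach all traits uniformly, there is an explicit rate that does not require \eqref{SG}. This applies under \eqref{lower}. For $q\in(0,1)$, let $\lambda(q)>0$ be the smaller root of $(1-\lambda/\underline\alpha)(1-\lambda/\underline\gamma)=q$.

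\begin{theorem}\label{th:explicit}
Assume \eqref{hyp}, \eqref{init} and $Tj_0\ge\omega$ for a constant $\omega>0$. Let $q\in(0,1)$ solve $q-1-\ln q=\omega$. Then
\[
S-S_\infty+E+I\le C_\omega N e^{-\lambda(q)t}\quad\text{a.e.},
\]
where $C_\omega$ depends only on $\omega$. The exponent is optimal for every $\underline\alpha,\underline\gamma,\omega$.
\end{theorem}

\paragraph{The final size equation.}
Let $V=\Omega\setminus U$ be the set of traits that the infection never reaches. It can be read from the data, since $U=\bigcup_{n\ge0}\{(s_0T)^nj_0>0\}$.

\begin{theorem}\label{th:uniq}
Assume \eqref{hyp}, \eqref{init} and \eqref{SG}. Then $S_\infty$ is the only solution of \eqref{fs} equal to $S_0$ on $V$. It is the only solution of \eqref{fs} if and only if $\calR(S_0\one_V)\le1$.
\end{theorem}

If $\beta>0$ and $S_0>0$, then $V$ is negligible, and we recover the uniqueness result of Ref.~\cite{ABNPV}. Without \eqref{SG}, positivity does not suffice; see Section~\ref{sec:nonuniq}.

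\paragraph{Exponential convergence with diffusion.}
As in Theorem~2.2 of Ref.~\cite{ABNPV}, let $\Omega$ be smooth and bounded, and replace \eqref{seirI} by
\begin{equation}\label{diffI}
\partial_tI=\alpha E-\gamma I+\Delta I\ \text{ in }\Omega,\qquad \partial_nI=0\ \text{ on }\partial\Omega .
\end{equation}
Let $G$ be the Neumann Green function of $-\Delta+\gamma$, and set
\[
\beta^\Delta(x,y)=\gamma(y)\int_\Omega\beta(x,\xi)G(\xi,y)\,d\xi .
\]

\begin{theorem}\label{th:diff}
Assume \eqref{hyp} and \eqref{init}, with $\beta$ and $N$ bounded. Then the solution of the system with diffusion converges exponentially in $L^\infty$ to a limit $(S_\infty,0,0,R_\infty)$. The function $S_\infty$ is the largest solution of \eqref{fs} for the contact matrix $\beta^\Delta$, and Theorem~\ref{th:uniq} applies to this equation.
\end{theorem}

\section{Arbitrary contact matrices without diffusion}\label{sec:gen}

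We first reduce the dynamics to an iteration over generations. We then prove the two implications of Theorem~\ref{th:main}, the results on the rate, and Theorem~\ref{th:uniq}.

The map $\Phi$ is nondecreasing, concave and subadditive on nonnegative functions, and $\Phi(v)\le Tv$. Since $T1\in L^1$, it is continuous for the $L^1$ norm on functions with values in $[0,1]$. We use these facts freely. We also use the Krein--Rutman theorem: the spectral radius of a positive compact operator on $L^2$, if nonzero, has a nonnegative eigenfunction. This eigenfunction is bounded if the operator has a bounded kernel.

\subsection{Generations and long time limit}\label{sec:limit}

Define
\[
\Psi(v)=j_0+s_0\Phi(v),\qquad u_0=0,\qquad u_{n+1}=\Psi(u_n).
\]
The sequence $u_n$ increases to the smallest nonnegative fixed point $u\le1$ of $\Psi$, and $\{u>0\}=\bigcup_n\{(s_0T)^nj_0>0\}$. A function $S$ solves \eqref{fs} exactly when $j_0+s_0-S/N$ is a nonnegative fixed point of $\Psi$. We write $w=Tu$, which is finite a.e.

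Solutions of \eqref{seir} are understood to be nonnegative, measurable, and locally absolutely continuous in $t$ for a.e.\ $x$. Put $\rho=(R-R_0)/N$ and $z=j_0+s_0-S/N$, with $z(t)=0$ for $t<0$. Integrating the equations gives, for $t\ge0$,
\begin{equation}\label{volterra}
z(t)=\Psi(\rho(t)),\qquad
\rho(t)=i_0(1-e^{-\gamma t})+\int_0^tg(\tau)\big(z(t-\tau)-i_0\big)\,d\tau .
\end{equation}
Here $g(\cdot,x)\le\overline\gamma$ is the density of the sum of two independent exponential variables of rates $\alpha(x)$ and $\gamma(x)$.

The Picard iterates for \eqref{volterra}, started from $\rho=0$, increase and stay below $u$. Each is the removed fraction of a linear $E$--$I$--$R$ chain with nonnegative input and total fraction at most one. It is therefore nondecreasing and $\overline\gamma$-Lipschitz in $t$. The limit provides a solution of \eqref{seir}, with $S=S_0e^{-T\rho}$. For two solutions, the functions $\rho$ differ by at most $(\overline\gamma t)^nT^n1/n!$ for every $n$, so they coincide by \eqref{hyp}. In particular $\rho\le z\le u$.

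The following lemma converts generations into time.

\begin{lemma}\label{lem:renewal}
Let $\tau_1,\tau_2,\dots$ be i.i.d.\ positive random variables, and $\nu(t)=\max\{n\ge0:\tau_1+\dots+\tau_n\le t\}$. Let $z(t,x)\in[0,1]$ be nondecreasing in $t$ and vanish for $t<0$, and set $\zeta(t)=\EE z(t-\tau_1)$. If $z(t)\ge\Psi(\zeta(t))$ for $t\ge0$, then $\zeta(t)\ge\EE u_{\nu(t)}$. Moreover,
\begin{equation}\label{martingale}
\EE q^{\nu(t)}\le q^{-1}e^{-\lambda t}\qquad\text{if $q,\lambda>0$ and $q\,\EE e^{\lambda\tau_1}\le1$.}
\end{equation}
\end{lemma}

\begin{proof}
We show by induction on $m$ that $\zeta(t)\ge\EE u_{\min(\nu(t),m)}$. This is clear for $m=0$. If it holds for $m$, the concavity of $\Psi$ and $u_0=0$ give
\begin{align*}
\zeta(t)&\ge\int_{[0,t]}\Psi(\zeta(t-\tau))\,\PP(\tau_1\in d\tau)\\
&\ge\int_{[0,t]}\EE u_{1+\min(\nu(t-\tau),m)}\,\PP(\tau_1\in d\tau)=\EE u_{\min(\nu(t),m+1)} .
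\end{align*}
Now let $m\to\infty$. For \eqref{martingale}, stop the nonnegative supermartingale $q^ne^{\lambda(\tau_1+\dots+\tau_n)}$ at $n=\nu(t)+1$.
\end{proof}

Take for $\tau_1$ the sum of independent exponential variables of rates $\underline\alpha$ and $\underline\gamma$, so that $q\,\EE e^{\lambda(q)\tau_1}=1$. Its law stochastically dominates each $g(\cdot,x)$. Since $1-e^{-\gamma t}\ge\int_0^tg$, equation \eqref{volterra} gives $\rho\ge\zeta$. Lemma~\ref{lem:renewal} yields
\begin{equation}\label{timeupper}
0\le u-\rho(t)\le\EE\big[u-u_{\nu(t)}\big].
\end{equation}
Hence $\rho(t)$ and $z(t)$ increase to $u$. This proves the convergence announced in Section~\ref{sec:main}, with
\[
S_\infty=S_0e^{-w},\qquad R_\infty=R_0+Nu,\qquad S-S_\infty+E+I=N(u-\rho).
\]
There is also an estimate in the opposite direction.

\begin{lemma}\label{lem:timelower}
Let $I_0=0$ and $c=(e^2A\overline\gamma)^{-1}$. Then $\calE(cn)\ge\|u-u_n\|_1-e^{-n}$ for all $n$.
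\end{lemma}

\begin{proof}
By \eqref{volterra}, $(z(t)-u_{n+1})^+\le\overline\gamma\int_0^tT(z(s)-u_n)^+\,ds$. By induction, $(z(t)-u_n)^+\le(\overline\gamma t)^nT^n1/n!$. At $t=cn$ the $L^1$ norm of this bound is at most $e^{-n}$. Finally $\calE(t)\ge\|u-z(t)\|_1$.
\end{proof}

\subsection{Sufficiency of the small group condition}\label{sec:suff}

Assume \eqref{SG}. Split $\Omega$ into finitely many sets $\Omega_i$ with $\mu(\Omega_i)\le\delta/2$, and note that $\one_{\Omega_i}\Phi(v_n^D)\le v_{n+1}^{D\cup\Omega_i}$. After halving $\delta$ and increasing $C$, we may therefore assume that
\begin{equation}\label{SG2}
\|v_n^D\|_1+\|\Phi(v_n^D)\|_1\le C\theta^n\qquad\text{whenever }\mu(D)\le\delta .
\end{equation}

\begin{lemma}\label{lem:geom}
Under \eqref{SG}, there is $q\in(0,1)$ such that $\|u-u_n\|_1=O(q^n)$.
\end{lemma}

Condition \eqref{SG} passes from $\beta$ to every smaller contact matrix. Hence this lemma, with \eqref{martingale} and \eqref{timeupper}, proves that (i) implies (ii) in Theorem~\ref{th:main}.

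\begin{proof}
Let $d_n=u-u_n$. Then $d_{n+1}=F(d_n)$, where
\begin{equation}\label{defF}
F(d)=u-\Psi(u-d)=s_0e^{-w}\big(e^{Td}-1\big),\qquad 0\le d\le u .
\end{equation}
The map $F$ is nondecreasing and convex, and $0\le F(d)\le\min(u,\Phi(d))$.

\medskip\noindent\emph{Step 1. A small set containing the slow traits.}
Since $Td_n\to0$ a.e.\ and $Td_n\le w$, there are $\varepsilon>0$ and $n_0$ such that
\[
D_0=\{0<w<\varepsilon\}\cup\{Td_{n_0}>w/2\}
\]
has measure at most $\delta/2$. Let $\vartheta=\sqrt\theta$, choose $\ell_0$ with $2C\sum_{\ell\ge\ell_0}\vartheta^\ell\le\delta/2$, and put
\[
B(D)=\bigcup_{\ell\ge\ell_0}\{Tv_\ell^D>\vartheta^\ell\}.
\]
We have $\varphi(s)\ge s/2$ on $[0,1]$. So \eqref{SG2} and Markov's inequality give $\mu(B(D))\le\delta/2$ whenever $\mu(D)\le\delta$. As $B$ preserves inclusion, the sets $D_{i+1}=D_0\cup B(D_i)$ increase, and all have measure at most $\delta$. Let $D$ be their union. By monotone convergence $Tv_\ell^{D_i}\uparrow Tv_\ell^D$, so $B(D)=\bigcup_iB(D_i)$. Thus
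\[
\mu(D)\le\delta,\qquad D_0\cup B(D)\subset D .
\]

\medskip\noindent\emph{Step 2. Estimates outside $D$.}
Set $f_0=\one_Du$ and $f_{\ell+1}=\one_DF(f_\ell)$. Then $f_\ell\le\min(u,v_\ell^D)$. Outside $D$, either $w=0$ or $w\ge\varepsilon$. With $K=\max(\varepsilon^{-1},\vartheta^{-\ell_0})$ we obtain
\begin{equation}\label{out1}
Tf_\ell\le K\vartheta^\ell w\quad\text{outside $D$, for all }\ell\ge0 .
\end{equation}
Let $\kappa=2/(1+e^{\varepsilon/2})<1$. We claim that, for $n\ge n_0$ and $b\ge0$, at a.e.\ point outside $D$,
\begin{equation}\label{out2}
Td_n\le bw\quad\Longrightarrow\quad d_{n+1}\le\kappa bu .
\end{equation}
If $w=0$, then $d_{n+1}=0$. Otherwise $w\ge\varepsilon$ and $Td_n\le w/2$, and the convexity of the exponential gives
\[
d_{n+1}\le s_0e^{-w}\,2b\,(e^{w/2}-1)=\frac{2b\,s_0\varphi(w)}{1+e^{w/2}}\le\kappa bu .
\]

\medskip\noindent\emph{Step 3. A decaying upper bound.}
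Choose $q\in(\vartheta,1)$ so close to $1$ that
\begin{equation}\label{choiceq}
\kappa\Big(1+K\,\frac{1-q}{q-\vartheta}\Big)\le q .
\end{equation}
We prove by induction that
\[
d_{n_0+n}\le Z_n:=q^nu+(1-q)\sum_{\ell=0}^{n-1}q^{n-1-\ell}f_\ell .
\]
This holds for $n=0$; assume it for $n$. The coefficients in $Z_n$ add up to one. On $D$ we have $f_0=u$, so the convexity of $F$ gives
\[
d_{n_0+n+1}\le F(Z_n)\le q^nu+(1-q)\sum_{\ell=0}^{n-1}q^{n-1-\ell}f_{\ell+1}=Z_{n+1}.
\]
Outside $D$, \eqref{out1} gives $Td_{n_0+n}\le q^n\big(1+K\frac{1-q}{q-\vartheta}\big)w$. By \eqref{out2} and \eqref{choiceq}, $d_{n_0+n+1}\le q^{n+1}u=Z_{n+1}$ there. This completes the induction. Since $\|f_\ell\|_1\le C\theta^\ell$ and $\theta<q$, we get $\|Z_n\|_1=O(q^n)$.
\end{proof}

\subsection{Necessity of the small group condition -- End of the proof of Theorem~\ref{th:main}}

For $D\subset\Omega$ and $\varepsilon\in(0,1/2]$, consider the epidemic confined to $D$ in which a fraction $\varepsilon$ is initially exposed:
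\[
u_0^{D,\varepsilon}=0,\qquad u_{n+1}^{D,\varepsilon}=\one_D\big(\varepsilon+(1-\varepsilon)\Phi(u_n^{D,\varepsilon})\big),\qquad u^{D,\varepsilon}=\lim_nu_n^{D,\varepsilon}.
\]

\paragraph{\it Step 1. Uniform convergence in small groups implies \eqref{SG}.}
Suppose that there are $\delta,C>0$ and $q\in(0,1)$ with
\begin{equation}\label{unif}
\|u^{D,\varepsilon}-u_n^{D,\varepsilon}\|_1\le Cq^n\qquad\text{for all $\mu(D)\le\delta$, $\varepsilon\in(0,1/2]$, $n\ge0$.}
\end{equation}
Fix such a set $D$. Since $u_m^{D,\varepsilon}\le\varepsilon\sum_{i<m}T^i1$, we have $\|u^{D,\varepsilon}\|_1\le\varepsilon A^m+Cq^m$. The choice $m=\lfloor\ln(1/\varepsilon)/(2\ln A)\rfloor$ gives
\begin{equation}\label{holder}
\|u^{D,\varepsilon}\|_1\le C'\varepsilon^a,
\end{equation}
where $C',a>0$ depend only on $A,C,q$.

Consider the branching process in which the children of a particle of type $x\in D$ form a Poisson process of intensity $\one_D(y)\beta(x,y)\gamma(y)^{-1}d\mu(y)$. Let $X_n$ be the number of particles in generations $0,\dots,n-1$, and let $X=\lim X_n$. For a.e.\ initial type $x\in D$, each $X_n$ is finite by \eqref{hyp}. Conditioning on the first generation gives, by induction,
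\[
1-u_n^{D,\varepsilon}(x)=\EE_x(1-\varepsilon)^{X_n},\qquad v_n^D(x)=\PP_x(X>X_n).
\]
If $X>1/\varepsilon$, then $1-(1-\varepsilon)^X\ge1/2$. If $X_n<X\le1/\varepsilon$, then $(1-\varepsilon)^{X_n}-(1-\varepsilon)^X\ge\varepsilon/4$. Therefore
\[
v_n^D\le2u^{D,\varepsilon}+\frac4\varepsilon\big(u^{D,\varepsilon}-u_n^{D,\varepsilon}\big).
\]
By \eqref{unif} and \eqref{holder}, $\|v_n^D\|_1\le2C'\varepsilon^a+4Cq^n/\varepsilon$. Taking $\varepsilon=q^{n/2}/2$ proves \eqref{SG}.

\paragraph{\it Step 2. Disjoint slow groups.}
Assume now that \eqref{SG} fails, and let $k\ge1$. Then \eqref{unif} fails for $C=4e^k$, $q=e^{-1/k}$ and every $\delta$. Its left side is at most one, so any violation has $n>k^2$. Hence there are sets $D_k$ of arbitrarily small measure, with $\varepsilon_k\in(0,1/2]$ and $m_k>n_k>k^2$, such that
\[
\|u_{m_k}^{D_k,\varepsilon_k}\|_1-\|u_{n_k}^{D_k,\varepsilon_k}\|_1>4e^{-n_k/k}.
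\]
By the continuity of $\Phi$, there is $\delta_k>0$ such that removing from $D_k$ any set of measure at most $\delta_k$ lowers the first norm by at most $e^{-n_k/k}$. Make these choices successively, with $\mu(D_k)\le2^{-k}\min_{i<k}\delta_i$ for $k\ge2$. The sets $D_k'=D_k\setminus\bigcup_{i>k}D_i$ are then disjoint, and
\begin{equation}\label{gap}
\|u_{m_k}^{D'_k,\varepsilon_k}\|_1-\|u_{n_k}^{D_k,\varepsilon_k}\|_1>3e^{-n_k/k}.
\end{equation}

\paragraph{\it Step 3. Coupling the groups.}
For $\eta_k\in(0,1]$, define
\[
\tilde u^k_0=0,\qquad \tilde u^k_{n+1}=\one_{D_k}\big(\varepsilon_k+(1-\varepsilon_k)\varphi(T\tilde u^k_n+\eta_kT1)\big).
\]
Choose $\eta_k$ so small that $\|\tilde u^k_{n_k}\|_1\le\|u_{n_k}^{D_k,\varepsilon_k}\|_1+e^{-n_k/k}$.

On $D_k'$, set $\eta=\eta_k$ and $E_0=\varepsilon_kN$. Outside these sets, put $\eta=1$ and $E_0=N/2$. Let $S_0=N-E_0$ and $I_0=R_0=0$. Define $\chi=1$ on $\bigcup_kD'_k\times D'_k$, and $\chi(x,y)=\min(\eta(x),\eta(y))$ elsewhere.

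Let $u_n'\uparrow u'$ be the iteration of Section~\ref{sec:limit} for $\chi\beta$ and these data. By induction, $u_n^{D_k',\varepsilon_k}\le u_n'\le\tilde u_n^k$ on $D_k'$. So \eqref{gap} gives $\|u'-u'_{n_k}\|_1\ge2e^{-n_k/k}$. By Lemma~\ref{lem:timelower}, $\calE(cn_k)\ge e^{-n_k/k}$ for all $k$. Thus $\limsup t^{-1}\ln\calE(t)=0$, and Theorem~\ref{th:main} is proved.\qed

\subsection{The exact rate -- Proof of Theorem~\ref{th:rate}}

We have $U=\{u>0\}$ and $W=\{u>i_0\}$, and
\begin{equation}\label{totals}
\int_0^\infty\alpha E\,dt=N(u-i_0),\qquad\int_0^\infty\gamma I\,dt=Nu .
\end{equation}
For $\lambda<\lambda'<\lambda_e$, we have $m_{\lambda'}\ge(1+c)m_\lambda$ for some $c>0$. Hence $r(L_\lambda)<1$ for $0\le\lambda<\lambda^*$, and $r(L_\lambda)>1$ for $\lambda^*<\lambda<\lambda_e$. Recall that the spectral radius is norm continuous on compact operators.

\paragraph{\it Step 1. Lower bound.}
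Let $\lambda>\lambda_e$. By \eqref{totals}, at some time $E$ has positive mass on $\{\alpha<\lambda\}$, or $I$ has positive mass on $\{\gamma<\lambda\}$. Since $\partial_tE\ge-\alpha E$ and $\partial_tI\ge-\gamma I$, there is $c>0$ such that
\begin{equation}\label{lb}
\int_\Omega(E+I)\,dx\ge ce^{-\lambda t}\quad\text{for large }t .
\end{equation}

Next, let $\lambda^*<\lambda<\lambda_e$. By Proposition~\ref{prop:crit}(c), $r_M=r(s_\infty T_Mm_\lambda)>1$ for some $M$. The adjoint operator has a bounded eigenfunction $\psi\ge0$, supported in $W$, with $m_\lambda T_M^*(s_\infty\psi)=r_M\psi$. Put
\[
J(t)=\int_W\psi\,\Big(E+\frac{\alpha-\lambda}{\alpha}I\Big)dx .
\]
Using $S\ge S_\infty$, $T\ge T_M$ and $r_M>1$, we find
\[
J'\ge\int_W\psi\,\Big(\frac{\gamma I}{m_\lambda}-\lambda E-\frac{\alpha-\lambda}{\alpha}\gamma I\Big)dx=-\lambda J .
\]
By \eqref{totals}, $J$ is positive at some time. As $\psi$ is bounded, \eqref{lb} holds again.

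Consequently $\liminf t^{-1}\ln\int(E+I)\,dx\ge-\lambda^*$. On the other hand $\int(E+I)\,dx\le\calE(t)$, which decays exponentially by Proposition~\ref{prop:crit}(a) and Theorem~\ref{th:main}. Hence $\lambda^*>0$.

\paragraph{\it Step 2. Upper bound.}
Let $0<\lambda<\lambda^*$ and $s=S/N$. The function $d(t)=u-z(t)=s(t)-s_\infty$ is supported in $W$. From \eqref{volterra},
\begin{gather}
d(t)\le s(t)\,T(u-\rho(t)),\label{dineq}\\
u-\rho(t)=i_0e^{-\gamma t}+(u-i_0)\int_t^\infty g(\tau)\,d\tau+\int_0^tg(\tau)\,d(t-\tau)\,d\tau ,\label{rest}
\end{gather}
and $\int_0^\infty e^{\lambda\tau}g(\tau)\,d\tau=m_\lambda$ on $W$. Since $T$ is compact, $s(t)T\to s_\infty T$ in norm. Fix $t_0$ such that $L=s(t_0)Tm_\lambda$ satisfies $r(L)<1$.

For $t_1>t_0$, let $h=\int_{t_0}^{t_1}e^{\lambda t}d(t)\,dt$, a bounded function. By \eqref{rest} and then \eqref{dineq},
\[
\int_0^{t_1}e^{\lambda t}(u-\rho(t))\,dt\le C+m_\lambda h,\qquad h\le C\,T1+Lh,
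\]
with $C$ independent of $t_1$. Thus $h\le C(1-L)^{-1}T1\in L^2$. Letting $t_1\to\infty$ gives $\int_0^\infty e^{\lambda t}\calE(t)\,dt<\infty$. Since $\calE$ is nonincreasing, $\calE(t)=O(e^{-\lambda t})$. With Step~1, this proves the two limits.

If $\beta$ is bounded, \eqref{dineq} gives $\|d(t)\|_\infty\le C\calE(t)$. Then \eqref{rest} gives $\|u-\rho(t)\|_\infty=O(e^{-\lambda t})$.

\paragraph{\it Step 3. The leading term.}
Let $\beta$ be bounded and positive, $S_0>0$ and $\lambda^*<\lambda_e$. Then $U=W=\Omega$. The pair $Y=(E/N,I/N)$ solves $Y'=\calA Y+f$ in $L^2\times L^2$, where
\[
\calA(y_1,y_2)=\big(s_\infty T(\gamma y_2)-\alpha y_1,\ \alpha y_1-\gamma y_2\big),\qquad f=\big(d\,T(\gamma I/N),0\big)\ge0 .
\]
By Step~2, $\|f(t)\|=O(e^{-3\lambda^*t/2})$. Let $\sigma$ be the spectral bound of the bounded operator $\calA$. Duhamel's formula and Step~1 force $\sigma\ge-\lambda^*>-\lambda_e$.

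For large $a$, the operator $\calA+a$ is positive and irreducible. So $\sigma=r(\calA+a)-a$, and $\sigma$ is the only spectral value of $\calA$ with maximal real part. It is a pole of the resolvent, because $\calA$ is a compact perturbation of an operator with spectrum in $(-\infty,-\lambda_e]$. When the spectral radius of an irreducible positive operator is a pole, it is a simple pole with a strictly positive spectral projection of rank one \cite[Section V.5]{Schaefer}. Calling this projection $P$, we have $e^{-\sigma t}e^{t\calA}\to P$ in norm, and
\[
e^{-\sigma t}Y(t)\longrightarrow P\Big(Y(0)+\int_0^\infty e^{-\sigma\tau}f(\tau)\,d\tau\Big)>0 .
\]
Step~2 now gives $\sigma=-\lambda^*$. We conclude with $\calE(t)=\int_t^\infty\int_\Omega\gamma I\,dx\,d\tau$.\qed

\subsection{An optimal explicit rate -- Proof of Theorem~\ref{th:explicit}}

The minimum over $y\ge0$ of $q(e^y-1)-y+\omega$ is $1-q+\ln q+\omega=0$. Hence $0\le w-\omega\le q(e^w-1)$. With the notation of \eqref{defF}, $d_1=s_0\varphi(w)$ and $Td_1=w-Tj_0\le w-\omega$. If $d_n\le ad_1$ with $a\in[0,1]$, then
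\[
d_{n+1}\le\frac{e^{a(w-\omega)}-1}{e^w-1}\,d_1\le a\min(e^{-\omega},q+a)\,d_1 .
\]
Here we used $e^{ay}-1\le a(e^y-1)$ and $e^{ay}-1\le ay+a^2(e^y-1)$ for $y\ge0$. Thus $d_n\le a_nd_1$, where $a_1=1$ and $a_{n+1}=a_n\min(e^{-\omega},q+a_n)$. This sequence is summable, so
\[
a_n\le q^{n-1}\prod_{i\ge1}(1+a_i/q)\le C_\omega q^n .
\]
The estimate follows from \eqref{timeupper} and \eqref{martingale}.

For optimality, take the constants $\alpha=\underline\alpha$, $\gamma=\underline\gamma$, $\beta=(1+\omega)\underline\gamma$, $s_0=1/(1+\omega)$ and $j_0=1-s_0$. Then $Tj_0=\omega$ and $w=\omega+1-e^{-w}$, so $e^{-w}=q$. Hence $r(L_\lambda)=qm_\lambda$, and Theorem~\ref{th:rate} gives $\lambda^*=\lambda(q)$.\qed

\subsection{The final size equation -- Proof of Theorem~\ref{th:uniq}}

Let $\bar u$ be a nonnegative fixed point of $\Psi$, so that $u\le\bar u\le1$. The constants $\delta,C,\theta$ are those of \eqref{SG2}.

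\paragraph{\it Step 1. Uniqueness on the reached traits.}
Assume $\bar u=0$ on $V$. We adapt Krasnosel'skii's argument for concave operators \cite{Kras}. Choose $\varepsilon>0$ such that $D=\{0<w<\varepsilon\}$ has measure at most $\delta$.

If $c\ge1$ and $\bar u\le cu$ outside $D$, then $\bar u\le cu$ everywhere. Indeed, $y=(\bar u-cu)^+$ satisfies
\[
\bar u\le j_0+s_0\varphi(cw+Ty)\le cu+\Phi(y).
\]
So $y\le\one_D\Phi(y)$, whence $y\le v_n^D$ for all $n$, and $y=0$.

Where $w=0$, we have $T\one_U=0$ and thus $\bar u=j_0=u$. Where $w\ge\varepsilon$, we have $\bar u\le u/\varphi(\varepsilon)$. Hence there is a least $c\ge1$ with $\bar u\le cu$. Suppose $c>1$. The function $s\mapsto\varphi(cs)/\varphi(s)$ is decreasing, so outside $D$ we get $\bar u\le c'u$, with $c'=\varphi(c\varepsilon)/\varphi(\varepsilon)\in(1,c)$. This inequality then holds everywhere, a contradiction. Thus $\bar u=u$.

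\paragraph{\it Step 2. Nonuniqueness above the threshold.}
If $\calR(S_0\one_V)>1$, some $\one_Vs_0T_M$ has a bounded eigenfunction $y\ge0$ with eigenvalue larger than one. For small $\eta>0$ we have $\eta y\le\Psi(\eta y)$. The iterates $\Psi^n(\eta y)$ increase to a fixed point that does not vanish on $V$, and so differs from $u$.

\paragraph{\it Step 3. Uniqueness up to the threshold.}
Assume $\bar u\ne u$. By Step~1, $v=\one_V\bar u\ne0$. On $V$ we have $j_0=0$ and $s_0T\one_U=0$, so $v=\one_Vs_0\Phi(v)$. Decrease $\delta$ so that $\delta<\mu(v>0)$. By strict concavity, $h=s_0\Phi(v/2)-v/2$ is positive on $\{v>0\}$. Choose $\eta>0$ such that $D\subset\{v>0\}$ and $\int_Dh\,d\mu\le\eta$ imply $\mu(D)\le\delta$.

Let $\tilde T=(1-1/M)T_M$ and $b=\varphi(T1-\tilde T1)$. Then $b\downarrow0$ as $M\to\infty$. Fix $\ell$, and then $M>1$, such that
\[
C\theta^\ell+\sum_{i=0}^\ell\|\Phi^i(b)\|_1\le\eta .
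\]
Define $y_0=v/2$ and $y_{n+1}=\min\big(y_0,s_0\varphi(\tilde Ty_n)\big)$. The functions $\xi_n=y_0-y_n$ and the sets $D_n=\{\xi_n>0\}\subset\{v>0\}$ increase with $n$. By subadditivity,
\begin{equation}\label{deficit}
\xi_{n+1}+h\le\Phi(\xi_n)+b\quad\text{on }D_{n+1}.
\end{equation}
In particular $\xi_n\le\one_{D_n}(\Phi(\xi_n)+b)$. Iterating this inequality gives $\xi_n\le v_\ell^{D_n}+\sum_{i<\ell}\Phi^i(b)$.

If $\mu(D_n)\le\delta$, then \eqref{SG2} and \eqref{deficit} give $\int_{D_{n+1}}h\,d\mu\le\eta$, so $\mu(D_{n+1})\le\delta$. As $D_0=\emptyset$, this bound holds for all $n$. Hence $y=\lim y_n$ is nonzero, and $y\le\one_Vs_0\tilde Ty$. It follows that $r(\one_Vs_0\tilde T)\ge1$, and therefore $\calR(S_0\one_V)>1$.\qed

\section{Bounded contact matrices with diffusion -- Proof of Theorem~\ref{th:diff}}\label{sec:diff}

Since $\int G(\xi,y)\,d\xi\le1/\underline\gamma$, the matrix $\beta^\Delta$ is bounded, and so satisfies \eqref{SG}. In this section $T,\Psi,u_n,u$ are built from $\beta^\Delta$. Lemma~\ref{lem:geom} and Theorem~\ref{th:uniq} apply to them, and it remains to relate them to the dynamics.

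\paragraph{\it Step 1. Integrated form.}
Let $p_\tau(\xi,y)$ be the Neumann heat kernel of $\Delta-\gamma$, so that $G=\int_0^\infty p_\tau\,d\tau$. Define $z$ as before, and let $Q(t)=I_0+\int_0^t\alpha E=Nz(t)-E(t)$. Duhamel's formula for \eqref{diffI} gives $z=j_0+s_0\varphi(H)$, where
\[
H(t,x)=\int_0^t\iint\beta(x,\xi)\,p_\tau(\xi,y)\,Q(t-\tau,y)\,dy\,d\xi\,d\tau .
\]
From $Q\le Nu+N(z-u)^+$ we get $\|(z(t)-u)^+\|_1\le\|\beta\|_\infty\int_0^t\|(z(s)-u)^+\|_1\,ds$. Hence $z\le u$.

\paragraph{\it Step 2. Comparison of generation times.}
On each of the finitely many components of $\Omega$, the Neumann heat kernel of $\Delta$ lies between two positive constants for $\tau\ge1$; see Ref.~\cite{Davies}. Thus $G$ is bounded away from zero on each component, and $p_\tau\le Ce^{-\underline\gamma\tau}$ for $\tau\ge1$. Both kernels vanish between different components. So there is $t_1\ge1$ with
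\[
\int_t^\infty p_\tau(\xi,y)\,d\tau\le e^{-\underline\gamma(t-t_1)}G(\xi,y)\qquad(t\ge t_1).
\]
Let $\tau',\tau''$ be independent exponential variables of rates $\underline\alpha,\underline\gamma$. The last inequality says that the law $p_\tau\,d\tau/G$ is stochastically dominated by that of $t_1+\tau''$. Also, $Q$ is nondecreasing, and the equation for $E$ gives $Q(t)\ge N\,\EE z(t-\tau')$. With $\tau_1=t_1+\tau'+\tau''$, we obtain $H(t)\ge T\,\EE z(t-\tau_1)$.

Lemma~\ref{lem:renewal} now gives $z(t)\ge\EE u_{\nu(t)}$. Thus $z(t)\uparrow u$, which identifies $S_\infty$. By Lemma~\ref{lem:geom} and \eqref{martingale}, $\int(S-S_\infty)\,dx=\|u-z(t)\|_1$ decays exponentially.

\paragraph{\it Step 3. Uniform decay.}
We have
\[
\frac d{dt}\int(S-S_\infty+E)\le-\underline\alpha\int E,\qquad
\frac d{dt}\int(S-S_\infty+E+I)\le-\underline\gamma\int I .
\]
By Gronwall's lemma, $\int E\,dx$ and then $\int I\,dx$ decay exponentially. As $\beta$ is bounded, the force of infection decays exponentially in $L^\infty$. The same follows for $S-S_\infty$ and $E$ from their equations, for $I$ from the maximum principle, and for $R_\infty-R=\int_t^\infty\gamma I$.\qed

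\section{Examples: unbounded contact matrices}\label{sec:ex}

\subsection{Rank-1 matrices}

Let $\beta(x,y)=a(x)p(y)$ with nonnegative $a,p\in L^2$. Theorem~\ref{th:rate} applies, with
\[
r(L_\lambda)=\int_W\frac{\alpha\,a\,p\,S_\infty}{(\alpha-\lambda)(\gamma-\lambda)}\,dx .
\]
The rate $\lambda^*$ is the value in $(0,\lambda_e)$ at which this integral equals one, or $\lambda_e$ if there is no such value. This covers gamma distributed susceptibility or activity, where $\Omega=(0,\infty)$, $N$ is a gamma density, $a(x)=x$, and $p(y)=1$ or $p(y)=y$.

\subsection{A threshold, and optimality of square integrability}\label{sec:hardy}

Let $\Omega=(0,1)$ and $N=\alpha=\gamma=1$. For $c>0$ and a bounded function $b\ge0$, let
\[
\beta(x,y)=b(x,y)+\frac c{\max(x,y)} .
\]
The kernel $1/\max(x,y)$ has operator norm $4$ on $L^2(0,\infty)$ \cite[Chapter IX]{HLP}. By dilation invariance, it has norm $4$ on every $L^2(0,\delta)$. If $c<1/4$, Proposition~\ref{prop:crit}(a) gives \eqref{SG}. If $c\ge1/4$, Proposition~\ref{prop:crit}(b) shows that \eqref{SG} fails for $b=0$, hence for every $b$. So \eqref{SG} holds exactly when $c<1/4$, however large $b$ is.

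Take $b=0$ and $c=1/4$. Then $\beta\in L^p(\mu\otimes\mu)$ for all $p<2$. Theorem~\ref{th:main} provides a positive symmetric contact matrix, lying in all these spaces, and data with $S_0>0$ for which the convergence is not exponential. For $\beta$ itself, Theorem~\ref{th:explicit} gives exponential convergence for all data. The reduced matrices $\beta'$ therefore cannot be omitted from Theorem~\ref{th:main}(ii).

\subsection{Nonuniqueness with a positive contact matrix}\label{sec:nonuniq}

Keep $\Omega=(0,1)$ and $N=\alpha=\gamma=1$, and let $D_k=(2^{-k},2^{1-k})$ for $k\ge1$. For $x\in D_k$, set
\[
\beta(x,y)=4^{-k-1}+2^{k+2}\one_{D_{k+1}}(y),\qquad j_0(x)=4^{-k-1},\qquad s_0(x)=1-j_0(x).
\]
Then $T1\le3$, so \eqref{hyp} holds, and $V$ is negligible. The function $v=\sum_k4^{-k}\one_{D_k}$ satisfies $\Psi(v)\le v$, so $u\le1/4$. But $\Psi(1/2)\ge\varphi(1)>1/2$, so $\Psi$ has a second fixed point, larger than $1/2$. Hence \eqref{SG} cannot be dropped from Theorem~\ref{th:uniq}.

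\section{Conclusion}

For contact matrices with a finite reproduction number, exponential convergence persists under all reductions of the contacts exactly when small groups clear the infection at a uniform geometric rate. In particular, lower bounds on $\beta$ and $S_0$ are not needed, with or without diffusion. The dynamics enters the proof of sufficiency only through Lemma~\ref{lem:renewal}, which requires a uniform exponential tail for the generation times.

We have identified the exact rate only for compact next-generation operators and without diffusion. Under \eqref{SG} alone, we do not have a formula for it.

\appendix
\section{Proof of Proposition~\ref{prop:crit}}

If $K$ is a compact operator on $L^p$ with $p<\infty$, then $\|\one_DK\|\to0$ as $\mu(D)\to0$. Indeed, the image of the unit ball is totally bounded, and $\|\one_Df\|_p\to0$ for each $f\in L^p$.

\medskip\noindent(a) The assumption gives an integer $m\ge1$ and a compact $K$ with $\|T^m-K\|\le1/4$. Hence $\|\one_DT^m\|\le1/2$ whenever $\mu(D)$ is small. The sequence $v_n^D$ is nonincreasing and $v_{n+m}^D\le\one_DT^mv_n^D$, which proves \eqref{SG}. If $\beta\in L^2(\mu\otimes\mu)$, then $T$ is a Hilbert--Schmidt operator, hence compact.

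\medskip\noindent(b) Assume \eqref{SG}, let $\mu(D)\le\delta$, and suppose that $r_M=r(\one_DT_M)>\theta$. Choose $\theta'\in(\theta,\min(r_M,1))$. Take an eigenfunction $0\le y\le1$ for $r_M$, scaled so that $\varphi(s)\ge\theta's/r_M$ for $0\le s\le\|T_My\|_\infty$. By induction $v_n^D\ge(\theta')^ny$, which contradicts \eqref{SG}. Thus $\calR(N\one_D)\le\theta$.

Conversely, for symmetric $\beta$ the operator $\one_DT_M\one_D$ is self-adjoint on $L^2(\gamma^{-1}d\mu)$. Its norm there equals $r(\one_DT_M)$. By monotone convergence, the norm of $\one_DT\one_D$ on this space is $\calR(N\one_D)$. Condition \eqref{SG} follows from $v_n^D\le(\one_DT\one_D)^n1$.

\medskip\noindent(c) Let $\varepsilon>0$. Since $T$ and $T^*$ are compact, $\|\one_DT\|+\|T\one_D\|\le\varepsilon$ whenever $\mu(D)$ is small. By Egorov's theorem, $(T-T_M)1$ and $(T-T_M)^*1$ tend to zero uniformly outside such a set $D$. Schur's test gives $\|\one_{D^c}(T-T_M)\one_{D^c}\|\to0$. As $0\le T-T_M\le T$, we obtain $\limsup_M\|T-T_M\|\le\varepsilon$. The formula for $\calR(S)$ follows from the continuity of the spectral radius on compact operators.\qed

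\begin{thebibliography}{99}

\bibitem{ABNPV} L. Almeida, P.-A. Bliman, G. Nadin, B. Perthame and N. Vauchelet, Final size and convergence rate for an epidemic in heterogeneous population, \emph{Math. Models Methods Appl. Sci.} 31 (2021) 1021--1051; arXiv:2010.15410.

\bibitem{BZ} D. Bertacchi and F. Zucca, A generating function approach to branching random walks, arXiv:1511.07734.

\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan, The phase transition in inhomogeneous random graphs, \emph{Random Structures Algorithms} 31 (2007) 3--122.

\bibitem{BCDI} M. Bootsma, D. Chan, O. Diekmann and H. Inaba, The effect of host population heterogeneity on epidemic outbreaks, arXiv:2308.06593.

\bibitem{BH} P. Braunsteins and S. Hautphenne, Extinction in lower Hessenberg branching processes with countably many types, arXiv:1706.02919.

\bibitem{Davies} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

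\bibitem{DLZ} J.-F. Delmas, K. Lefki and P.-A. Zitt, Infinite dimensional metapopulation SIS model with generalized incidence rate, arXiv:2408.00034.

\bibitem{Diekmann78} O. Diekmann, Thresholds and travelling waves for the geographical spread of infection, \emph{J. Math. Biol.} 6 (1978) 109--130.

\bibitem{DHM} O. Diekmann, J. A. P. Heesterbeek and J. A. J. Metz, On the definition and the computation of the basic reproduction ratio $R_0$ in models for infectious diseases in heterogeneous populations, \emph{J. Math. Biol.} 28 (1990) 365--382.

\bibitem{DIT} O. Diekmann, H. Inaba and H. R. Thieme, Mathematical epidemiology of infectious diseases: an ongoing challenge, arXiv:2505.01621.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{KM} W. O. Kermack and A. G. McKendrick, A contribution to the mathematical theory of epidemics, \emph{Proc. Roy. Soc. London A} 115 (1927) 700--721.

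\bibitem{Kras} M. A. Krasnosel'skii, \emph{Positive Solutions of Operator Equations}, Noordhoff, 1964.

\bibitem{Schaefer} H. H. Schaefer, \emph{Banach Lattices and Positive Operators}, Springer, 1974.

\bibitem{Thieme77} H. R. Thieme, A model for the spatial spread of an epidemic, \emph{J. Math. Biol.} 4 (1977) 337--351.

\bibitem{Thieme24} H. R. Thieme, Epidemic outbreaks in structured host populations, arXiv:2411.09778.

\end{thebibliography}

\end{document}
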